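\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\D}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Normalized solutions to mass supercritical Schr\"odinger equations:
how large can an attractive potential be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for positive solutions of
\[
-\Delta u-V(x)u+\la u=u^{p-1},\qquad u\in H^1(\rn),\quad \|u\|_2=\rho,
\]
where $V\ge0$ and $2+\frac4N<p<2^*$. Molle, Riey and Verzini found a mountain pass solution for every $\rho>0$ when $\|V\|_{N/2}$ and $\||x|V\|_N$ are small. We remove the condition on $|x|V$ in every dimension $N\ge3$. For $N=3,4$ we show that $\|V\|_{N/2}<S$ is enough, $S$ being the Sobolev constant, that $S$ is optimal, and we settle the case of equality. For $N\ge5$ we show that the same statement is false: if $\|V\|_{N/2}<S$, small and large masses are attained, but intermediate ones may be missing. Finally, if $-\Delta-V$ has a negative eigenvalue, we obtain two solutions for every mass below the supremum of the masses of the action ground states. No symmetry, differentiability or decay rate of $V$ is assumed.
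\end{abstract}

\section{Introduction}

This paper concerns the problem
\[
\begin{cases}
-\Delta u-V(x)u+\la u=u^{p-1}\quad\text{in }\rn,\\
\la\in\R,\quad u\in S_\rho,\quad u\ge0,
\end{cases}
\tag{$P_\rho$}
\]
where $N\ge1$, $\rho>0$ and $S_\rho=\{u\in H^1(\rn):\|u\|_2=\rho\}$. Our standing assumptions are
\begin{equation}\label{base}
2+\frac4N<p<2^*,\qquad V\ge0,\quad V\not\equiv0,
\end{equation}
with $2^*=2N/(N-2)^+\in(2,+\infty]$, and
\begin{equation}\label{comp}
u\mapsto V^{1/2}u\quad\text{is compact from }H^1(\rn)\text{ to }L^2(\rn).
\end{equation}
Condition \eqref{comp} holds if $V\in L^{N/2}$ and $N\ge3$, if $V\in L^r$ with $\max(1,\frac N2)<r<\infty$, if $V$ is bounded and tends to $0$ at infinity, and for sums of such potentials.

Solutions of $(P_\rho)$ are the profiles of standing waves $e^{i\la t}u(x)$, with given mass, of the focusing nonlinear Schr\"odinger equation. They are the nonnegative critical points on $S_\rho$ of
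\[
F(u)=\frac12Q(u)-\frac1p\|u\|_p^p,\qquad Q(u)=\int_{\rn}\big(|\D u|^2-V|u|^2\big)\,dx,
\]
and $\la$ is the Lagrange multiplier. We write $F_\infty$ for the functional with $V=0$. Since $p>2+\frac4N$, $F$ is not bounded below on $S_\rho$, and there is no evident bound for its Palais--Smale sequences.

In the autonomous case Jeanjean \cite{Je} overcame this difficulty by producing a Palais--Smale sequence which almost satisfies the Pohozaev identity. His method was adapted to repulsive potentials in \cite{BMRV}, and to the present setting by Molle, Riey and Verzini \cite{MRV}. With a potential, the identity contains a term which has to be controlled through $W(x)=|x|V(x)$. Accordingly, \cite[Theorem 1.1]{MRV} gives a mountain pass solution for every $\rho>0$ when $N\ge3$ and both $\|V\|_{N/2}$ and $\|W\|_N$ are small, while \cite[Theorem 1.2]{MRV} gives one for small $\rho$ when $V$ and $W$ lie in other Lebesgue spaces. Hypotheses on $W$ or on derivatives of $V$ also appear in \cite{DZ,BQZ}, which treat other nonlinearities.

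A second method combines the monotonicity trick with Morse index bounds \cite{BCJS} and a blow-up analysis. In this way Carrillo and Jeanjean \cite{CJ} dispensed with $W$ for bounded \emph{radial} potentials such that the bottom of the spectrum is an eigenvalue, and found two solutions for \emph{small} masses. Their potentials need not have a sign or a limit at infinity. He, Ikoma and Ji \cite{HIJ} treated periodic potentials for small masses, and for all masses when $N\le4$ and the nonlinearity acts only on a bounded set.

Here we ask what is really needed to solve $(P_\rho)$ for \emph{all} masses. Let $S$ be the best constant in $S\|u\|_{2^*}^2\le\|\D u\|_2^2$. If $\|V\|_{N/2}<S$, then $F$ has a mountain pass geometry on every $S_\rho$, and one may expect that no other condition is necessary. This turns out to be true in dimensions $3$ and $4$, and false in higher dimensions.

To state the results, take nonnegative $u_0,u_1\in S_\rho$, let $\Gamma$ be the set of continuous paths in $S_\rho$ from $u_0$ to $u_1$, and consider the condition
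\begin{equation}\label{MP}
F_\infty(u_1)<\min\{0,F(u_0)\},\qquad c:=\inf_{\xi\in\Gamma}\max_{t\in[0,1]}F(\xi(t))>F(u_0).
\end{equation}
The first inequality holds for any sufficiently concentrated dilation of a given function. A \emph{mountain pass solution} is a solution of $(P_\rho)$ with energy $c$, for some $u_0,u_1$ satisfying \eqref{MP}.

\begin{teo}\label{T1}
Let $N\ge3$ and $\|V\|_{N/2}<S$.
\begin{enumerate}
\item If $N=3,4$, then for every $\rho>0$ problem $(P_\rho)$ has a mountain pass solution with positive energy.
\item If $N\ge5$, such a solution exists for all $\rho$ outside a compact subset of $(0,+\infty)$. It exists for every $\rho>0$ if $\|V\|_{N/2}<L$, where $L=L(N,p)>0$, and also if
\begin{equation}\label{zero}
-\Delta v-Vv=v^{p-1}
\end{equation}
has no positive solution in $H^1(\rn)$.
\end{enumerate}
\end{teo}

The limits of this theorem are shown by the multiples of
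\[
V_0(x)=\frac{N(N-2)}{(1+|x|^2)^2},\qquad \|V_0\|_{N/2}=S.
\]

\begin{teo}\label{T2}
Let $N\ge3$.
\begin{enumerate}
\item Let $V=\tau V_0$, where either $\tau>1$, or $\tau=1$ and $p\le4$. Then $(P_\rho)$ has no solution for large $\rho$.
\item If $p>4$ (so that $N=3$), Point 1 of Theorem \ref{T1} also holds for every $V$ with $\|V\|_{3/2}=S$.
\item If $N\ge5$, for every large $\rho$ there is $\tau_\rho\in(0,1)$ such that $(P_\rho)$ has no solution when $V=\tau V_0$ and $\tau_\rho<\tau<1$.
\end{enumerate}
\end{teo}

We next consider potentials of arbitrary size. Set $\la_V=-\inf_{S_1}Q\ge0$ and, for $\la>\la_V$,
\[
I_\la(u)=F(u)+\frac\la2\|u\|_2^2,\qquad \cN_\la=\{u\ne0:I_\la'(u)[u]=0\},\qquad d(\la)=\inf_{\cN_\la}I_\la .
\]
By the classical concentration-compactness argument \cite{Li}, $d(\la)$ is achieved. The minimizers are called action ground states, and we put
\[
\bar\rho(V)=\sup\{\|U\|_2:\ U\text{ is an action ground state for some }\la>\la_V\}.
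\]

\begin{teo}\label{T3}
Let $N\ge1$.
\begin{enumerate}
\item For all small $\rho$, problem $(P_\rho)$ has a mountain pass solution with positive energy. If $r\in(\max(1,\frac N2),+\infty]$, it suffices that
\[
\|V\|_r\,\rho^{\sigma}<K,\qquad \sigma=\Big(2-\frac Nr\Big)\frac{2(p-2)}{N(p-2)-4},
\]
for a constant $K=K(N,p,r)>0$.
\item If $\la_V>0$, then for every $\rho\in(0,\bar\rho(V))$ problem $(P_\rho)$ has two solutions: a local minimizer of $F$ on $S_\rho$ with negative energy, and a mountain pass solution with larger energy.
\end{enumerate}
\end{teo}

All the existence statements come from the following result, in which the geometry is essentially the only hypothesis. It involves the spectral condition used in \cite{MRV}:
\begin{equation}\label{B}
Q(\varphi)\le0\quad\text{for some }\varphi\in H^1(\rn)\setminus\{0\}.
\end{equation}

\begin{teo}\label{T4}
Let $N\ge1$, $\rho>0$, and assume \eqref{MP}.
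\begin{enumerate}
\item If $F(u_0)<0$, then $(P_\rho)$ has a solution which is a local minimizer of $F$ on $S_\rho$, with energy at most $F(u_0)$.
\item Let $c\ne0$ or $\la_V>0$. Then either $(P_\rho)$ has a solution with $\la>0$ and energy $c$, or \eqref{zero} has a positive solution $v\in H^1(\rn)$ with $\|v\|_2\le\rho$ and $F(v)=c$. The second alternative is impossible if $N\le4$ or if \eqref{B} holds.
\end{enumerate}
\end{teo}

\begin{rem}
Let $L^*(N,p)$ be the largest constant such that $\|V\|_{N/2}<L^*$ implies the solvability of $(P_\rho)$ for all $\rho$. Theorems \ref{T1} and \ref{T2} give
\[
L^*=S\quad\text{if }N=3,4,\qquad\qquad 0<L^*<S\quad\text{if }N\ge5 .
\]
For $N\ge5$ they also show that the set of attained masses can be disconnected. We do not know the value of $L^*$ in these dimensions. The constants $L$ and $K$ above come from a compactness argument and are not explicit. Explicit conditions are given in the next two remarks.
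\end{rem}

\begin{rem}
Theorem \ref{T1} contains the existence part of \cite[Theorem 1.1]{MRV}, explicit constants included. Only $N\ge5$ needs a comment. Put $A=2N-(N-2)p$. If $W\in L^N$, the Pohozaev identity (see \cite[Section 3]{MRV}) for a solution of \eqref{zero} reduces to $A\|\D v\|_2^2=2N\int Vv^2+2p\int Vv\,x\cdot\D v$. Thus there is no positive solution if
\[
2NS^{-1}\|V\|_{N/2}+2pS^{-1/2}\|W\|_N<A .
\]
The third condition at the beginning of \cite[Section 3]{MRV} has this form, with $2N$ and $2p$ replaced by numbers not smaller than $2N+2NA(4-p)/B$ and $2p+8A/B$, where $B=N(p-2)-4$. The other part of \cite[Theorem 1.1]{MRV}, the absence of solutions with negative energy, does not in general extend to $\|V\|_{N/2}<S$; see Remark \ref{neg}.
\end{rem}

\begin{rem}
The hypotheses under which \cite[Theorem 1.2, Point 1]{MRV} finds a local minimizer include \eqref{B}, and they give \eqref{MP} with $c>0$ by \cite[Proposition 4.1]{MRV}. By Theorem \ref{T4}, they already imply the existence of the second solution, with the same explicit constant and no condition on $W$.
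\end{rem}

\begin{rem}
Recall that $\la_V>0$ always holds if $N=1,2$. The threshold $\bar\rho(V)$ in Theorem \ref{T3} is optimal whenever the positive solution is unique for each frequency. Masses of action ground states were used to produce normalized solutions on bounded domains in \cite{DDGS}. The point here is that a second solution exists in the whole interval.
\end{rem}

\begin{rem}
To prove Theorem \ref{T4} we study the \emph{well}, that is, the connected component of $\{F<c\}$ containing $u_0$. We show that the well is bounded, by modulating the density $u^2$. The potential energy is linear in the density, so $V$ does not enter the second variation. We then show that a Palais--Smale sequence in the well cannot lose a bubble at infinity, because the bubble would provide a way out. No information on the energy of the weak limit is needed, in contrast with \cite{MRV}.

The localization of Palais--Smale sequences near a separating set is due to Ghoussoub and Preiss \cite{GP,Gh}, and the study of sublevel components near a mountain pass point goes back to Hofer \cite{Ho}. Excluding $\la=0$ for $N\le4$ by superharmonicity is a known device, see \cite{Ik,HIJ}. For zero frequency states as an obstacle on metric graphs, see \cite{PG}.
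\end{rem}

Section \ref{S2} collects notation and preliminary facts. Theorem \ref{T4} is proved in Section \ref{S3}, Theorems \ref{T1} and \ref{T3} in Section \ref{S4}, and Theorem \ref{T2} in Section \ref{S5}.

\section{Notation and preliminary results}\label{S2}

Integrals are over $\rn$ unless otherwise indicated, $B_r(y)$ is an open ball, $B_r=B_r(0)$, and $C$ denotes positive constants. We set
\[
\gamma=\frac N2(p-2)\in(2,p),\qquad u_h(x)=h^{N/2}u(hx)\quad(h>0).
\]
Then $\|u_h\|_2=\|u\|_2$ and
\begin{equation}\label{dil}
F(u_h)\le F_\infty(u_h)=\frac{h^2}2\|\D u\|_2^2-\frac{h^\gamma}p\|u\|_p^p .
\end{equation}
We use the Gagliardo--Nirenberg inequality $\|u\|_p^p\le C\|u\|_2^{p-\gamma}\|\D u\|_2^\gamma$. We also use Lions' lemma \cite{Li}: if a bounded sequence in $H^1$ does not tend to $0$ in $L^p$, then suitable translates of a subsequence have a nonzero weak limit.

Assumption \eqref{comp} has two standard consequences. First, for every $\eps>0$ there is $C_\eps$ such that
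\begin{equation}\label{ehr}
\int Vu^2\le\eps\|\D u\|_2^2+C_\eps\|u\|_2^2\qquad\forall u\in H^1(\rn).
\end{equation}
Second, $\inf_{S_1}Q$ is achieved when it is negative. Hence, under \eqref{B}, there is $\varphi\in S_\rho$ with
\begin{equation}\label{eig}
\varphi\ge0,\qquad -\Delta\varphi-V\varphi+\la_V\varphi=0 .
\end{equation}

Let $w\in H^1(\rn)$ be a nontrivial nonnegative solution of the limit equation
\begin{equation}\label{lim}
-\Delta w+\la w=w^{p-1}.
\end{equation}
The Pohozaev identity gives $\|\D w\|_2^2=\frac\gamma p\|w\|_p^p$, hence $\la\|w\|_2^2=(1-\frac\gamma p)\|w\|_p^p$ and $\la>0$. Up to a translation, $w$ is the unique positive radial solution \cite{Kw}. It is smooth and decays exponentially with its derivatives, so $h\mapsto w_h$ is a $C^2$ curve in $H^1$. The function
\begin{equation}\label{g}
g(h)=F_\infty(w_h)=\|\D w\|_2^2\Big(\frac{h^2}2-\frac{h^\gamma}\gamma\Big)
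\end{equation}
has its only maximum at $h=1$, satisfies $g''(1)<0$, and tends to $-\infty$ as $h\to+\infty$. We denote by $Z_\rho$ the positive radial solution belonging to $S_\rho$ (for the appropriate $\la$), and we put $m_\rho=F_\infty(Z_\rho)$.

For real functions $u,v$ we write $u\oplus v=\sqrt{u^2+v^2}=|u+iv|$. The next lemma is essentially the convexity inequality for gradients \cite[Theorem 7.8]{LL}.

\begin{lemma}\label{Lmod}
The map $f\mapsto|f|$ is continuous from $H^1(\rn;\mathbb C)$ to $H^1(\rn)$, and $F(|f|)\le F(f)$, with equality for real $f$. For $u,v\in H^1(\rn)$,
\[
\|u\oplus v\|_2^2=\|u\|_2^2+\|v\|_2^2,\qquad F(u\oplus v)\le F(u)+F(v).
\]
\end{lemma}

\begin{proof}
We have $\D|f|=\mathrm{Re}(\bar f\,\D f)/|f|$ where $f\ne0$, while $\D|f|=0=\D f$ a.e.\ on $\{f=0\}$. This gives $|\D|f||\le|\D f|$ and, by dominated convergence, the continuity. It remains to note that $(u^2+v^2)^{p/2}\ge|u|^p+|v|^p$.
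\end{proof}

Palais--Smale sequences are always meant for $F$ constrained on $S_\rho$. If $(v_n)$ is a bounded one, then along a subsequence $-\rho^{-2}F'(v_n)[v_n]\to\la\in\R$ and
\begin{equation}\label{PS}
-\Delta v_n-Vv_n+\la v_n-|v_n|^{p-2}v_n\to0\quad\text{in }H^{-1}(\rn).
\end{equation}
Since $F'$ is Lipschitz on bounded sets, any sequence in $S_\rho$ at distance $o(1)$ from $(v_n)$ is a Palais--Smale sequence too.

\begin{lemma}\label{Lsign}
If $(v_n)\subset S_\rho$ is bounded, $v_n\ge0$ and \eqref{PS} holds, then $\la\ge0$.
\end{lemma}

\begin{proof}
Suppose $\la<0$. For small $\eps>0$, the function $\zeta=\exp(-\eps\sqrt{1+|x|^2})$ satisfies $-\Delta\zeta+\la\zeta\le\frac\la2\zeta$. Test \eqref{PS} with $\zeta*v_n$, which is nonnegative and bounded in $H^1$. We get
\[
o(1)\le\int v_n\,\big[(-\Delta\zeta+\la\zeta)*v_n\big]\le\frac\la2\int\zeta(z)\Big(\int v_n(x)v_n(x-z)\,dx\Big)dz .
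\]
The inner integral is nonnegative, and it equals $\rho^2-\frac12\|v_n-v_n(\cdot-z)\|_2^2\ge\rho^2-C|z|^2$. So the right-hand side stays below a negative constant, a contradiction.
\end{proof}

\begin{lemma}\label{Lpos}
Let $v\in H^1(\rn)\setminus\{0\}$, $v\ge0$, solve $-\Delta v-Vv+\la v=v^{p-1}$. Then $v>0$ a.e.\ and $\la\ge0$. If \eqref{B} holds, then $\la>\la_V$. If $N\le4$ or $F(v)\le0$, then $\la>0$.
\end{lemma}

\begin{proof}
Lemma \ref{Lsign}, applied to a constant sequence, gives $\la\ge0$. Positivity follows from $-\Delta v+\la v\ge0$. Under \eqref{B}, testing with the function in \eqref{eig} gives $(\la-\la_V)\int v\varphi=\int v^{p-1}\varphi>0$. Now let $\la=0$. Then $F(v)=(\frac12-\frac1p)\|v\|_p^p>0$. Moreover $v$ is superharmonic, so it is constant if $N\le2$, and $v\ge C^{-1}|x|^{2-N}$ for $|x|\ge1$ if $N\ge3$. As $v\in L^2$, this forces $N\ge5$.
\end{proof}

Finally, we state a special case of \cite[Theorem 4.1]{Gh}.

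\begin{lemma}\label{LGh}
Let $\Gamma$ and $c$ be as in \eqref{MP}. Let $\Sigma\subset S_\rho$ be a closed set which does not contain $u_0,u_1$, meets every path in $\Gamma$, and satisfies $\inf_\Sigma F\ge c$. If $\xi_n\in\Gamma$ and $\max F\circ\xi_n\to c$, then there is a Palais--Smale sequence $(v_n)$ at level $c$ whose $H^1$ distances from $\Sigma$ and from $\xi_n([0,1])$ both tend to $0$.
\end{lemma}

\section{Proof of Theorem \ref{T4}}\label{S3}

Throughout this section \eqref{MP} holds. We write $u\sim v$ if $u$ and $v$ are joined by a path in $S_\rho\cap\{F<c\}$, and we define the well
\[
\cA=\{u\in S_\rho:\ |u|\sim u_0\}.
\]
By Lemma \ref{Lmod}, $u\sim v$ implies $|u|\sim|v|$. Hence \emph{a path in $S_\rho\cap\{F<c\}$ which starts in $\cA$ remains in $\cA$}. Since $S_\rho$ is locally path connected, $\cA$ is open in $S_\rho$ and $F=c$ on its relative boundary $\partial\cA$. Moreover $u_0\in\cA$, while $u_1\notin\cA$ by the definition of $c$.

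\subsection{Boundedness of the well}

\begin{lemma}\label{Lfar}
$F_\infty(u)\ge\min\{0,c\}$ for every $u\in\cA$.
\end{lemma}

\begin{proof}
Suppose that $u\in\cA$ violates the inequality; we may take $u\ge0$. By \eqref{dil}, $F(u_h)\le h^2F_\infty(u)<c$ for $h\ge1$, so $u\sim u_h$. For the same reason $u_1\sim(u_1)_h$. The path $\xi(\theta)=(u\cos\theta)\oplus(u_1\sin\theta)$, $0\le\theta\le\frac\pi2$, joins $u$ to $u_1$ in $S_\rho$. Its image is compact, so \eqref{dil} gives $\max_\theta F(\xi(\theta)_h)<c$ for large $h$. Thus $u\sim u_1$, which is impossible.
\end{proof}

\begin{prop}\label{Pbdd}
The set $\cA$ is bounded in $H^1(\rn)$.
\end{prop}

\begin{proof}
Otherwise, let $u$ run through a sequence in $\cA$ with $\|\D u\|_2\to\infty$ (we omit the index), and put $b=\|u\|_p^p$. From $F(u)<c$ and \eqref{ehr} we obtain
\begin{equation}\label{ob}
b\to\infty,\qquad \|\D u\|_2^2\le Cb,\qquad \int Vu^2=o(b).
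\end{equation}
Since $\gamma>2$, we can choose $k>0$, depending on $u$, so that $k^2=o(b)$ and $b=o(k^\gamma)$.

\medskip
\emph{Step 1. Choice of a modulation.} Let $\Phi(\omega)=\rho^{-2}\int e^{i\omega\cdot x}u^2\,dx$, and let $\mu$ be the probability measure $(\pi k^2)^{-N/2}e^{-|\omega|^2/k^2}d\omega$. By H\"older's inequality,
\begin{align*}
\int|\Phi|^2d\mu&=\rho^{-4}\iint u^2(x)u^2(y)e^{-k^2|x-y|^2/4}\,dx\,dy\\
&\le\rho^{-2}\|u\|_p^2\,\big\|e^{-k^2|\cdot|^2/4}\big\|_{\frac p{p-2}}=C\rho^{-2}\big(bk^{-\gamma}\big)^{2/p}\to0 .
\end{align*}
As $\mu(B_k)$ is a positive constant, eventually there is $\omega\in B_k$ with $|\Phi(\omega)|\le\frac12$. The function $\frac13(e^{i\omega\cdot x}-\Phi(\omega))$ then has modulus between $\frac16$ and $\frac12$. Hence either its real part or its imaginary part, which we call $\eta$, satisfies
\begin{equation}\label{eta}
|\eta|\le\frac12,\qquad|\D\eta|\le k,\qquad\int\eta u^2=0,\qquad\int\eta^2|u|^p\ge\frac b{72}.
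\end{equation}

\emph{Step 2. A path leaving the well.} For $|s|\le1$ set $\xi(s)=u\sqrt{1+s\eta}\in S_\rho$ and $f(s)=F(\xi(s))$. We have
\[
|\D\xi(s)|^2=(1+s\eta)|\D u|^2+s\,u\D u\cdot\D\eta+\frac{s^2u^2|\D\eta|^2}{4(1+s\eta)},
\]
while $\int V\xi(s)^2$ is affine in $s$. Therefore
\[
f''(s)=\frac14\int\frac{u^2|\D\eta|^2}{(1+s\eta)^3}-\frac{p-2}4\int(1+s\eta)^{\frac p2-2}\eta^2|u|^p .
\]
By \eqref{eta} and $k^2=o(b)$, eventually $f''\le-2\kappa b$ on $[-1,1]$, where $\kappa=\kappa(p)>0$. Changing the sign of $\eta$ if necessary, we may assume $f'(0)\le0$. Then $f(s)\le F(u)-\kappa bs^2$ on $[0,1]$, so $\xi(1)\in\cA$. On the other hand, by \eqref{ob},
\[
F_\infty(\xi(1))\le f(1)+\frac34\int Vu^2\le c-\kappa b+o(b)\to-\infty ,
\]
contradicting Lemma \ref{Lfar}.
\end{proof}

\subsection{Palais--Smale sequences in the well}

\begin{prop}\label{Pcomp}
Let $(v_n)\subset\cA$ be a Palais--Smale sequence at a level $\beta\le c$, with $v_n\ge0$. Then, along a subsequence, \eqref{PS} holds with $\la\ge0$, $v_n\to v$ in $L^p$ and $\D v_n\to\D v$ in $L^2$, where $v\in H^1(\rn)$ satisfies
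\[
-\Delta v-Vv+\la v=v^{p-1},\qquad v\ge0,\qquad\|v\|_2\le\rho,\qquad F(v)=\beta .
\]
If $\la>0$, then $v_n\to v$ in $H^1(\rn)$.
\end{prop}

\begin{proof}
By Proposition \ref{Pbdd} and Lemma \ref{Lsign}, we may assume that \eqref{PS} holds with $\la\ge0$ and that $v_n\rightharpoonup v$, a solution of the equation. If $v_n\to v$ in $L^p$, testing with $v_n-v$ and using \eqref{comp} gives
\[
\|\D(v_n-v)\|_2^2+\la\|v_n-v\|_2^2\to0,
\]
and all the assertions follow. We suppose that $v_n\not\to v$ in $L^p$ and derive a contradiction.

\medskip
\emph{Step 1. Extraction of one bubble.} By Lions' lemma, applied to $v_n-v$, there are points $y_n$ with $|y_n|\to\infty$ such that, along a subsequence, $v_n(\cdot+y_n)\to w\ne0$ weakly in $H^1$ and a.e. By \eqref{comp},
\begin{equation}\label{Vfar}
\int V|\psi(\cdot-y_n)|^2\to0\qquad\forall\psi\in H^1,
\end{equation}
so $w\ge0$ solves \eqref{lim}. Let $g$ be as in \eqref{g}, and put $z_n=v_n-w(\cdot-y_n)$. Then $z_n(\cdot+y_n)\to0$ weakly and a.e. By \eqref{Vfar} and the Brezis--Lieb lemma,
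\begin{equation}\label{split}
\begin{aligned}
\|z_n+\psi(\cdot-y_n)\|_2^2&=\|z_n\|_2^2+\|\psi\|_2^2+o(1),\\
F(z_n+\psi(\cdot-y_n))&=F(z_n)+F_\infty(\psi)+o(1).
\end{aligned}
\end{equation}
By equicontinuity, this holds uniformly for $\psi$ in compact subsets of $H^1(\rn;\mathbb C)$. The choice $\psi=w$ yields
\begin{equation}\label{zn}
\|z_n\|_2^2+\|w\|_2^2\to\rho^2,\qquad F(z_n)\to\beta-g(1).
\end{equation}

For $\psi=w_h$, the remainders in \eqref{split} tend to $0$ in $C^2_{\rm loc}(0,\infty)$ as functions of $h$. For the quadratic terms this holds because $h\mapsto w_h$ is $C^2$ in $H^1$. For the $L^p$ term, let $h_n\to h>0$ and $a_n=z_n(\cdot+y_n)+w_{h_n}$. The functions $a_n$ are bounded in $L^p$ and tend to $w_h$ a.e. Hence $|a_n|^{p-2}a_n\rightharpoonup w_h^{p-1}$ in $L^{p/(p-1)}$ and $|a_n|^{p-2}\rightharpoonup w_h^{p-2}$ in $L^{p/(p-2)}$. This gives the locally uniform convergence of the first two derivatives.

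\medskip
\emph{Step 2. Dilation of the bubble.} Let $\Pi u=\rho u/\|u\|_2$ and
\[
\xi_n(h)=\Pi\big(z_n+w_h(\cdot-y_n)\big),\qquad f_n=F\circ\xi_n .
\]
Then $\xi_n(1)=v_n$ and, by Step 1,
\[
f_n\to f:=\beta+g-g(1)\qquad\text{in }C^2_{\rm loc}(0,\infty).
\]
Note that $f(1)=\beta\le c$ and $f(h)<c$ for $h\ne1$. Fix $\delta\in(0,1)$ such that $g''<0$ on $[1-\delta,1+\delta]$. For large $n$, $f_n$ is concave on this interval. By Proposition \ref{Pbdd}, we can also fix $H>2$ with
\begin{equation}\label{H}
f(H)<\inf_\cA F .
\end{equation}
If $n$ is large and $f_n'(1)\le0$, then $f_n\le f_n(1)<c$ on $[1,1+\delta]$ by concavity, and $f_n<c$ on $[1+\delta,H]$ by uniform convergence. Thus $\xi_n(H)\in\cA$, against \eqref{H}. Therefore $f_n'(1)>0$ for large $n$. Setting $\bar h=1-\delta$, concavity now gives $f_n\le f_n(1)<c$ on $[\bar h,1]$, so that
\[
|\xi_n(\bar h)|\in\cA .
\]

\emph{Step 3. Moving the bubble back.} Consider the following three consecutive paths:
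\begin{align*}
&\big|z_n+e^{i\theta}w_{\bar h}(\cdot-y_n)\big|, &&0\le\theta\le\pi/2,\\
&z_n\oplus w_{\bar h}(\cdot-(1-t)y_n), &&0\le t\le1,\\
&z_n\oplus w_h, &&\bar h\le h\le H.
\end{align*}
They stay in a bounded subset of $H^1$ independent of $n$. By \eqref{split} and \eqref{zn}, the $L^2$ norm tends to $\rho$ uniformly along them. Hence applying $\Pi$ changes the energy by $o(1)$, uniformly.

Along the first two paths the energy is at most $F(z_n)+g(\bar h)+o(1)=f(\bar h)+o(1)$. For the first path this follows from Lemma \ref{Lmod} and \eqref{split}; for the second, from Lemma \ref{Lmod} and $V\ge0$. Along the third path the energy is at most
\[
F(z_n)+F(w_h)=f(h)-\frac12\int Vw_h^2+o(1).
\]
Since $w>0$ and $V\not\equiv0$, the last integral has a positive minimum on $[\bar h,H]$. So, for large $n$, the three projected paths lie in $\{F<c\}$. They start at $|\xi_n(\bar h)|$, hence $\Pi(z_n\oplus w_H)\in\cA$. This function has energy at most $f(H)+o(1)$, which contradicts \eqref{H}.
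\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T4}]
\emph{Point 1.} Let $\beta=\inf_\cA F$. It is finite by Proposition \ref{Pbdd}, and $\beta\le F(u_0)<\min\{0,c\}$. Take a minimizing sequence $v_n\ge0$ in $\cA$. Since $F=c$ on $\partial\cA$, Ekeland's principle on $\overline\cA$ gives a Palais--Smale sequence at distance $o(1)$ from $(v_n)$. So $(v_n)$ is itself a Palais--Smale sequence. The limit $v$ given by Proposition \ref{Pcomp} has $F(v)=\beta<0$, hence $v\ne0$ and $\la>0$ by Lemma \ref{Lpos}. The convergence is therefore strong, and $v$ minimizes $F$ on the open set $\cA$.

\medskip
\emph{Point 2.} Choose $\xi_n\in\Gamma$ with $\max F\circ\xi_n\to c$. Passing to $|\xi_n|$, we may assume $\xi_n(t)\ge0$. We claim that, if $c=0$, we can also arrange that
\begin{equation}\label{nonvan}
\inf_{n,t}\|\xi_n(t)\|_p>0 .
\end{equation}
In this case $\la_V>0$. Take $\varphi$ as in \eqref{eig}, and set $T_su=(\sqrt{1-s}\,u)\oplus(\sqrt s\,\varphi)\in S_\rho$ for $u\in S_\rho$ and $s\in[0,1]$. Lemma \ref{Lmod} and the inequality $(1-s)^{p/2}\ge1-\frac p2s$ give
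\[
F(T_su)\le(1-s)F(u)+\frac s2\big(\|u\|_p^p-\la_V\rho^2\big).
\]
Let $b_0=\min\{\la_V\rho^2,\|u_0\|_p^p,\|u_1\|_p^p\}$. Let $s(u)\in[0,1]$ be a continuous function of $\|u\|_p^p$, equal to $1$ on $[0,b_0/2]$ and to $0$ on $[b_0,\infty)$. The continuous map $Tu=T_{s(u)}u$ fixes $u_0$ and $u_1$, and
\[
F(Tu)\le\max\{F(u),0\},\qquad\|Tu\|_p^p\ge2^{-p/2}\min\{b_0/2,\|\varphi\|_p^p\}.
\]
The claim follows on replacing $\xi_n$ by $T\circ\xi_n$.

We now apply Lemma \ref{LGh} with $\Sigma=\partial\cA$. The resulting sequence is bounded by Proposition \ref{Pbdd}. Moving it by $o(1)$, we obtain a Palais--Smale sequence $(\tilde v_n)\subset\cA$ at level $c$ whose distance from $\xi_n([0,1])$ tends to $0$. In particular $\tilde v_n^-\to0$ in $L^2$ and in $L^p$. Testing \eqref{PS} with $\tilde v_n^-$ and using \eqref{ehr}, we get $\tilde v_n^-\to0$ in $H^1$. Thus Proposition \ref{Pcomp} applies to $v_n=|\tilde v_n|$, with $\beta=c$.

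The limit $v$ is not zero: this follows from $F(v)=c$ if $c\ne0$, and from \eqref{nonvan} if $c=0$. If $\la>0$, then $v$ solves $(P_\rho)$. If $\la=0$, then $v$ is a positive solution of \eqref{zero}, which Lemma \ref{Lpos} excludes when $N\le4$ or \eqref{B} holds.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{S4}

\subsection{Solutions with positive energy}

Let $\ell=\rho^{(p-2)/(\gamma-2)}$. The map $u\mapsto\ell^{2/(p-2)}u(\ell\,\cdot)$ sends $S_\rho$ onto $S_1$. Up to a positive factor, it transforms $F$ into the functional with potential
\[
V^\ell(x)=\ell^2V(\ell x).
\]
So it is enough to work on $S_1$.

\begin{lemma}\label{Lsmall}
For every $\delta\in(0,1)$ there is $\eps=\eps(N,p,\delta)>0$ with the following properties. If
\begin{equation}\label{s1}
\int Vu^2\le(1-\delta)\|\D u\|_2^2+\eps\|u\|_2^2\qquad\forall u\in H^1(\rn),
\end{equation}
then \eqref{MP} holds on $S_1$ with $c>0$. If in addition
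\begin{equation}\label{s2}
\sup_{y\in\rn}\int_{B_1(y)}V\le\eps,
\end{equation}
then $(P_1)$ has a solution with energy $c$.
\end{lemma}

\begin{proof}
On $S_1$ we have $F(u)\ge\frac\delta2\|\D u\|_2^2-C\|\D u\|_2^\gamma-\frac\eps2$. Hence there are $R,c_0>0$, depending only on $N,p,\delta$, such that $F\ge c_0$ on $S_1\cap\{\|\D u\|_2=R\}$ when $\eps$ is small. Take $u_0=(Z_1)_{h_0}$ and $u_1=(Z_1)_{h_1}$, with $h_0$ small and $h_1$ large. Then \eqref{MP} holds, and the path $h\mapsto(Z_1)_h$ shows that $c_0\le c\le m_1$.

Suppose that the second assertion fails for potentials $V_n$ satisfying \eqref{s1} and \eqref{s2} with $\eps_n\to0$. By Theorem \ref{T4}, there are $v_n>0$ with
\[
-\Delta v_n-V_nv_n=v_n^{p-1},\qquad\|v_n\|_2\le1,\qquad c_0\le\Big(\frac12-\frac1p\Big)\|v_n\|_p^p\le m_1 .
\]
By \eqref{s1}, $\delta\|\D v_n\|_2^2\le\|v_n\|_p^p+\eps_n$, so $(v_n)$ is bounded in $H^1$. After translating $v_n$ and $V_n$, Lions' lemma gives $v_n\rightharpoonup w\ne0$ along a subsequence. For $\psi\in C_c^\infty(\rn)$, \eqref{s1} and \eqref{s2} yield
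\[
\Big|\int V_nv_n\psi\Big|^2\le\int V_nv_n^2\int V_n\psi^2\to0 .
\]
Thus $w$ solves \eqref{lim} with $\la=0$, which is impossible.
\end{proof}

Testing with translates of a cut-off function, we see that there is $\eps_0=\eps_0(N,p)>0$ such that the inequality
\begin{equation}\label{s3}
\int V^\ell u^2\le\eps_0\big(\|\D u\|_2^2+\|u\|_2^2\big)\qquad\forall u\in H^1(\rn)
\end{equation}
implies both \eqref{s1} and \eqref{s2} for $V^\ell$, with $\delta=\frac12$.

\begin{proof}[Proof of Theorem \ref{T3}, Point 1]
By \eqref{ehr}, $\int V^\ell u^2\le\eps_0\|\D u\|_2^2+C_{\eps_0}\ell^2\|u\|_2^2$. So \eqref{s3} holds for small $\rho$. By the H\"older and Sobolev inequalities, it also holds when $\|V^\ell\|_r=\|V\|_r\,\rho^\sigma$ is smaller than a constant $K(N,p,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
With $\delta=1-S^{-1}\|V\|_{N/2}$ we have
\begin{equation}\label{subcr}
\int Vu^2\le(1-\delta)\|\D u\|_2^2\qquad\forall u\in H^1(\rn),
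\end{equation}
and the same inequality holds for every $V^\ell$. By Lemma \ref{Lsmall}, \eqref{MP} holds with $c>0$ for every $\rho$. Theorem \ref{T4} then gives a solution with energy $c$ if $N\le4$, or if \eqref{zero} has no positive solution. Note that only \eqref{subcr} and the standing assumptions have been used so far.

If $\|V\|_{N/2}<L:=S\eps_0$, then \eqref{s3} holds for all $\ell$, so every mass is attained. In general, small masses are covered by Point 1 of Theorem \ref{T3}. For large masses, write $V=V_1+V_2$, with $V_1\in L^1$ and $\|V_2\|_{N/2}$ as small as we wish. Then
\[
\int_{B_1(y)}V^\ell\le\ell^{2-N}\|V_1\|_1+C\|V_2\|_{N/2}\qquad\forall y\in\rn .
\]
Hence $V^\ell$ satisfies \eqref{s2} for large $\ell$, and Lemma \ref{Lsmall} applies.
\end{proof}

\subsection{Two solutions below \texorpdfstring{$\bar\rho(V)$}{the ground state threshold}}

Here the barrier is the Nehari manifold. For $\la>\la_V$ set
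\[
\cO_\la=\{u\in S_\rho:\ Q(u)+\la\rho^2>\|u\|_p^p\},\qquad e_\la=d(\la)-\frac\la2\rho^2 .
\]

\begin{lemma}\label{LNeh}
If $u_0\in\cO_\la$, $u_0\ge0$ and $F(u_0)<e_\la$, then \eqref{MP} holds for a suitable $u_1$, and $c\ge e_\la$. Such a $u_0$ exists whenever $e_\la>0$.
\end{lemma}

\begin{proof}
For large $h$, the function $u_1=(Z_\rho)_h$ satisfies the first inequality in \eqref{MP} and is not in $\cO_\la$. Every path in $\Gamma$ then meets $\cN_\la\cap S_\rho$, where $F\ge e_\la$. If $e_\la>0$, we can take $u_0=(Z_\rho)_h$ with $h$ small. Indeed $Q(u_0)+\la\rho^2\ge(\la-\la_V)\rho^2$, while $\|u_0\|_p$ and $F_\infty(u_0)$ tend to $0$ with $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, Point 2]
Let $U\ge0$ be an action ground state, with frequency $\la$, such that $\|U\|_2>\rho$. By Lemma \ref{LNeh} and Theorem \ref{T4}, it suffices to find a nonnegative $u_0\in\cO_\la$ with $F(u_0)<\min\{0,e_\la\}$.

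If $e_\la\le0$, take $u_0=tU$ with $t=\rho/\|U\|_2<1$. Then $u_0\in\cO_\la$ and $I_\la(u_0)<I_\la(U)=d(\la)$, that is, $F(u_0)<e_\la$.

If $e_\la>0$, take $u_0=\varphi$ as in \eqref{eig}, so that $F(t\varphi)<0$ for all $t>0$. If $\varphi$ were not in $\cO_\la$, then $t\varphi\in\cN_\la$ for some $t\in(0,1]$. This would give $d(\la)\le I_\la(t\varphi)<\frac\la2\rho^2$, contrary to $e_\la>0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

In this section $N\ge3$, $r=|x|$ and $\phi=(1+r^2)^{-(N-2)/2}$, so that $-\Delta\phi=V_0\phi$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to positive constants independent of the solution and of its frequency.

\subsection{A priori estimates}

\begin{lemma}\label{Lrad}
Let $V=\tau V_0$ with $0<\tau\le\bar\tau$, and let $(u,\la)$ solve $(P_\rho)$. Then $u$ is radial and nonincreasing. There are $C,\kappa>0$ and $R\ge1$, depending only on $N,p,\bar\tau$, such that
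\begin{equation}\label{univ}
(p-1)u(r)^{p-2}\le\la+Cr^{-2}\qquad\forall r>0 .
\end{equation}
Moreover, if $\la>0$ and $r_\la=R/\sqrt\la$, then
\begin{gather}
u(r)\le u(r_\la)e^{-\kappa\sqrt\la\,(r-r_\la)}\qquad\forall r\ge r_\la,\label{exp}\\
\rho^2\le C\la^{\frac2{p-2}-\frac N2}.\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{Lpos} and elliptic regularity, $\la\ge0$, and $u$ is smooth, positive and vanishes at infinity.

\emph{Step 1. Symmetry.} To include the case $\la=0$, we use moving planes in integral form, as in \cite{Te}. For $t>0$, let $u^t$ be the reflection of $u$ across $\{x_1=t\}$, and let $E_t=\{x_1>t,\ u>u^t\}$. In $\{x_1>t\}$, $V$ is strictly smaller than its reflection. Hence
\[
-\Delta(u-u^t)\le G\,(u-u^t)\quad\text{in }E_t,\qquad G:=V+(p-1)u^{p-2}.
\]
Here $G\in L^{N/2}$, because $2<\gamma<2^*$. Testing with $(u-u^t)\mathbf 1_{E_t}$, we see that either $E_t=\emptyset$ or $\|G\|_{L^{N/2}(E_t)}\ge S$. So the set $\{t>0:E_t=\emptyset\}$, which is closed in $(0,\infty)$, contains all large $t$. It is also open. Indeed, if $E_{t_0}=\emptyset$, the strong maximum principle gives $u<u^{t_0}$ in $\{x_1>t_0\}$, whence $\mathbf 1_{E_t}\to0$ a.e.\ as $t\to t_0$. Thus $E_t=\emptyset$ for all $t>0$. As the direction is arbitrary, $u$ is radial and nonincreasing.

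\emph{Step 2. Estimates.} In $\{x_1>0\}$, the function $z=-\partial_1u\ge0$ satisfies
\[
-\Delta z+\la z=Gz-u\,\partial_1V>(p-1)u^{p-2}z ,
\]
so $z>0$ there. On the ball $B_{r/2}(\frac r2e_1)\subset B_r$ we have $u\ge u(r)$. Hence $z$ is a positive supersolution of $-\Delta-[(p-1)u(r)^{p-2}-\la]$ on this ball. The constant in brackets therefore cannot exceed the first Dirichlet eigenvalue of the ball, which is \eqref{univ}.

Let $\la>0$ and $\kappa^2=\frac{p-2}{2(p-1)}$. By \eqref{univ} and $V\le Cr^{-2}$, if $R$ is large then $-\Delta u+\kappa^2\la u\le0$ for $r\ge r_\la$. The maximum principle gives \eqref{exp}. Finally, \eqref{mass} follows by integrating the bound for $u^2$ given by \eqref{univ} in $B_{r_\la}$, and the one given by \eqref{exp} outside. The singularity $r^{-4/(p-2)}$ is integrable precisely because $p>2+\frac4N$.
\end{proof}

\begin{lemma}\label{Lwr}
Let $V=V_0$ and let $(u,\la)$ solve $(P_\rho)$. Then $\la>0$, the quotient $u/\phi$ is nonincreasing in $r$, and
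\begin{equation}\label{test}
\int u^{p-1}\phi=\la\int u\phi .
\end{equation}
\end{lemma}

\begin{proof}
If $N\ge5$, then $\phi\in H^1$ and $Q(\phi)=0$. So Lemma \ref{Lpos} gives $\la>0$ in every dimension. The function $P=r^{N-1}(u'\phi-u\phi')$ satisfies $P'=r^{N-1}(\la-u^{p-2})u\phi$. It vanishes at $0$ and, by exponential decay, at infinity. This proves \eqref{test}. Since $\la-u^{p-2}$ is nondecreasing, we also get $P\le0$.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{T2}, Point 1]
If $\tau>1$, truncating $\phi$ shows that $\la_V>0$. Every solution has $\la>\la_V$ by Lemma \ref{Lpos}. Since the exponent in \eqref{mass} is negative, $\rho$ is bounded.

Let $\tau=1$. By \eqref{mass} and Lemma \ref{Lwr}, we need only consider $0<\la<1$. Set
\[
t=\frac{u(1)}{\phi(1)},\qquad M=\int_{B_{r_\la}}\phi^2\gtrsim1,\qquad J=\int_{B_1}u\phi .
\]
By Lemma \ref{Lwr}, $u\ge t\phi$ in $B_1$ and $u\le t\phi$ outside $B_1$. Hence $J\gtrsim t$ and, by \eqref{exp},
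\[
\int_{\rn\setminus B_1}u\phi\lesssim tM+t\,\phi(r_\la)^2r_\la^N\lesssim tM .
\]
Now \eqref{test} gives $t^{p-2}J\lesssim\la(J+tM)\lesssim\la MJ$, that is, $t^{p-2}\lesssim\la M$. Using \eqref{univ} in $B_1$, we obtain
\[
\rho^2\le\int_{B_1}u^2+t\int_{\rn\setminus B_1}u\phi\lesssim1+(\la M)^{\frac2{p-2}}M .
\]
If $N\ge4$, then $M\lesssim1+|\log\la|$ and the right-hand side is bounded. If $N=3$, then $M\lesssim\la^{-1/2}$ and $\rho^2\lesssim1+\la^{\frac1{p-2}-\frac12}$, which is bounded for $p\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, Point 3]
Let $N\ge5$. By Point 1, we can fix any $\rho$ so large that $(P_\rho)$ has no solution for $V=V_0$. Suppose that $(u_n,\la_n)$ solves $(P_\rho)$ for $V_n=\tau_nV_0$, with $\tau_n\uparrow1$. The numbers $\la_n\ge0$ are bounded by \eqref{mass}. The Pohozaev identity
\[
\la_n\rho^2=\Big(1-\frac\gamma p\Big)\|u_n\|_p^p+\int\Big(V_n+\frac12x\cdot\D V_n\Big)u_n^2
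\]
shows that $(u_n)$ is bounded in $L^p$, and hence in $H^1$. Along a subsequence, $u_n$ converges weakly to a nonnegative solution $u$ of the equation with potential $V_0$. We reach a contradiction by showing that $\|u\|_2=\rho$.

Since $u_n$ is radially nonincreasing, $u_n(r)\le C\rho\,r^{-N/2}$. Thus $V_n+u_n^{p-2}\le C(r^{-4}+r^{-\gamma})$, with $\gamma>2$. As $N\ge5$, we can fix $\alpha\in(\frac N2,N-2)$, and then
\[
0<\mu:=\alpha(N-2-\alpha)<\frac{(N-2)^2}4,\qquad-\Delta r^{-\alpha}=\mu r^{-\alpha-2}.
\]
Choose $r_0$ and $C_0$, independent of $n$, such that $V_n+u_n^{p-2}\le\mu r^{-2}$ for $r\ge r_0$ and $u_n(r_0)\le C_0r_0^{-\alpha}$. The function $\psi=u_n-C_0r^{-\alpha}$ satisfies $-\Delta\psi\le\mu r^{-2}\psi$ for $r>r_0$. Testing with $\psi^+\mathbf 1_{\{r>r_0\}}\in H^1$ and using Hardy's inequality, we get $u_n\le C_0r^{-\alpha}$ for $r\ge r_0$. Since $2\alpha>N$, it follows that $u_n\to u$ in $L^2(\rn)$.
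\end{proof}

\subsection{The endpoint in dimension three}

\begin{proof}[Proof of Theorem \ref{T2}, Point 2]
Let $\|V\|_{3/2}=S$ and $\nu=\sup\{\int Vu^2:u\in D^{1,2}(\R^3),\ \|\D u\|_2=1\}\le1$. If $\nu<1$, then \eqref{subcr} holds and the proof of Theorem \ref{T1} applies. Suppose $\nu=1$. The supremum is achieved, because $u\mapsto\int Vu^2$ is sequentially weakly continuous on $D^{1,2}$. A maximizer gives equality in both H\"older's and Sobolev's inequalities. By the classification of the Sobolev optimizers \cite[Theorem 8.3]{LL}, $V$ is a translate of $V_0^\ell$ for some $\ell>0$. We may thus assume $V=V_0$, so that $\la_V=0$.

By Lemma \ref{LNeh} and Theorem \ref{T4}, it is enough to prove that $d(\la)/\la\to+\infty$ as $\la\to0^+$. Let $u>0$ be an action ground state with frequency $\la\in(0,1)$. Then $(\frac12-\frac1p)\|u\|_p^p=d(\la)\le d(1)$. So the coefficient $V_0-\la+u^{p-2}$ is bounded in $L^{p/(p-2)}(B_4)$, and $\frac p{p-2}>\frac32$. Harnack's inequality gives $u(1)\gtrsim u(0)$. By Lemma \ref{Lwr} and the maximum principle,
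\[
u\le u(0)\phi\quad\text{in }\R^3,\qquad u(r)\ge u(1)\,\frac{e^{-\sqrt\la\,(r-1)}}r\quad\text{for }r\ge1 .
\]
Since $\phi\in L^p$, inserting these bounds in \eqref{test} gives $u(0)^{p-1}\gtrsim\sqrt\la\,u(0)$. Therefore
\[
d(\la)\gtrsim u(1)^p\gtrsim u(0)^p\gtrsim\la^{\frac p{2(p-2)}},
\]
and the exponent is smaller than $1$ because $p>4$.
\end{proof}

\begin{rem}\label{neg}
If $p<4$, solutions with negative energy exist for some $V$ with $\|V\|_{N/2}<S$. First take $V=V_0$. Let $\chi\in C_c^\infty(B_2)$ be a nonnegative cut-off function equal to $1$ on $B_1$, and let $u_0=t\,\chi(\cdot/k)\phi$, where $k\ge1$ and $t>0$ is such that $u_0\in S_\rho$. For small $\rho$ and all $k$ we have $\|\D u_0\|_2<1$, while $F\ge\frac14$ on $S_\rho\cap\{\|\D u\|_2=1\}$. Fix such a $\rho$. Then $Q(u_0)\lesssim t^2k^{2-N}$ and $\|u_0\|_p^p\gtrsim t^p$. Moreover $t^{-2}\lesssim k$ if $N=3$, and $t^{-2}\lesssim1+\log k$ if $N\ge4$. So $F(u_0)<0$ for large $k$. The barrier and the inequality $F(u_0)<0$ persist for $V=\tau V_0$ with $\tau<1$ close to $1$, and Point 1 of Theorem \ref{T4} applies.
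\end{rem}

\end{document}
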